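\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\fg{{\mathfrak g}}
\def\Och{{\Omega^{ch}_X}}

\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\pagestyle{plain}

\title{Chiral Hodge cohomology of K3 surfaces and Mathieu moonshine: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song proved that the primitive vectors in the graded chiral Hodge cohomology of a K3 surface realize the McKay--Thompson series of Mathieu moonshine for all symplectic automorphisms of finite order. We give a simpler proof. The computation of the global sections of the chiral de Rham complex, on which earlier proofs depend, is replaced by an elementary upper bound: the global sections grow too slowly to contain a single massive representation of the $\mathcal N=4$ algebra.
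\end{abstract}

\maketitle

\section{Introduction}
Mathieu moonshine began with a calculation of Eguchi, Ooguri and Tachikawa \cite{EOT}. Put $q=e^{2\pi i\tau}$ and $y=e^{2\pi iz}$, let $\eta$ be the Dedekind eta function, and let
$$\theta(z)=2q^{\frac18}\sin(\pi z)\prod_{m\geq1}(1-q^m)(1-yq^m)(1-y^{-1}q^m).$$
The elliptic genus $2\phi_{0,1}$ of a K3 surface, expanded in characters of the $\mathcal N=4$ superconformal algebra with $c=6$, takes the form
\begin{equation}\label{eq:EOT}
2\phi_{0,1}=24\ch M_{0,1}+\Sigma(q)\frac{\theta(z)^2}{\eta^3},\qquad
\Sigma(q)=q^{-\frac18}(-2+90q+462q^2+\cdots),
\end{equation}
where $M_{0,1}$ is the massless representation of isospin $0$. They recognized dimensions of representations of the Mathieu group $M_{24}$ among the coefficients of $\Sigma$. A McKay--Thompson series
\begin{equation}\label{eq:MT}
\Sigma_g(q)=\frac{e(g)}{24}\Sigma(q)-\frac{f_g}{\eta^3}
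\end{equation}
was then attached to each $g\in M_{24}$ in \cite{C,EH,GHV,GHV2}. Here $e(g)$ counts the fixed points of $g$ on $24$ letters, and $f_g$ is an explicit modular form of weight $2$, with $f_1=0$. Gannon \cite{G} showed that these series are the graded traces on an $M_{24}$-module, virtual only in the lowest degree.

Song \cite{S} found the series in the geometry of a K3 surface $X$. The chiral de Rham complex $\Och$ of \cite{MSV} is a sheaf of vertex algebras on $X$, and $H^i(X,\Och)$ is known as the chiral Hodge cohomology. Song filtered it so that the associated graded space $\cH^i$ is a unitary representation of the $\mathcal N=4$ algebra. Write $\cA^i_{n,l}(X)$ for the primitive vectors of $\cH^i$ of weight $n$ and fermionic number $l$ (see Section \ref{sec:unitary}), and put
$$\cA_X(q)=\sum_{n\geq1}\cA^1_{n,2}(X)\,q^{n-\frac18}.$$
Our aim is a simpler proof of his main theorem.

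\begin{thm}[Song]\label{thm:main}
Let $X$ be a complex K3 surface. Then $\cA_X(q)$ has graded dimension $\Sigma(q)+2q^{-\frac18}$. If $g$ is a symplectic automorphism of $X$ of finite order, viewed in $M_{24}$ through Mukai's theorem \cite{M}, then
$$\trace_{\cA_X(q)}g=\sum_{n\geq1}q^{n-\frac18}\trace_{\cA^1_{n,2}(X)}g=\Sigma_g(q)+2q^{-\frac18}.$$
\end{thm}

The elliptic genus sees only the alternating sum of the $\cH^i$, so the difficulty is to exclude massive representations from $\cH^0$ and $\cH^2$. For this, \cite{S} and the parallel work of Wendland \cite{W} quote the theorem that $H^0(X,\Och)$ is exactly the $\mathcal N=4$ vertex algebra. Its proofs, in \cite{S1,S2} and in the later extensions \cite{S3,LS} to Ricci-flat K\"ahler manifolds, have two substantial steps. A curvature calculation turns global sections into invariants of an infinite dimensional Lie algebra. Generators for these invariants are then obtained from the invariant theory of arc spaces.

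We need neither the curvature calculation nor the generators. A massive representation of lowest weight $n$ has graded dimension $q^n\Pi(q)$, where
\begin{equation}\label{eq:Pi}
\Pi(q)=4\prod_{m\geq1}\frac{(1+q^m)^4}{1-q^m}.
\end{equation}
By straightening an arc with an area preserving change of coordinates, we bound the graded dimension of $H^0(X,\Och)$ by $(q^{-1}-1)\Pi(q)$. For $q$ close to $1$ this is smaller than $q^n\Pi(q)$, so no massive representation fits. To our knowledge this argument, given in Section \ref{sec:growth}, is new.

The surrounding steps are adapted from earlier work, and we include their proofs. The filtration $F$ and the subquotient in Lemma \ref{lem:unitary} come from \cite{S}. The decomposition of the elliptic genus bundle under $SL_2$, and the fixed point calculation in Lemma \ref{lem:fixed}, are due to Creutzig and H\"ohn \cite{CH}. The link between global sections and Hamiltonian vector fields is from \cite{S3}; we derive the inequality that we need from Atiyah's obstruction to holomorphic connections \cite{A}. Besides the construction of $\Och$ and classical general theorems, we quote the unitary $\mathcal N=4$ characters, the vanishing of symmetric tensors on a K3 surface, and the list of fixed points of symplectic automorphisms.

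\section{Chiral de Rham complex}
Throughout, $X$ is a K3 surface, not necessarily projective, with tangent bundle $T$ and holomorphic symplectic form $\omega$. A \emph{chart} is a coordinate system $(U,\gamma^1,\gamma^2)$ in which $\omega=d\gamma^1\wedge d\gamma^2$. Repeated indices are summed. We write $M[n]$ for the part of conformal weight $n$ of a graded space or sheaf, and $\dim_qM=\sum_n q^n\dim M[n]$. Modes are indexed so that $a_m$ lowers the weight by $m$; the $m$-th product is written $a_{(m)}$.

Let $W$ be the vertex algebra of free bosons $\beta_i,\partial\gamma^i$ and free fermions $b_i,c^i$, $i=1,2$, with
$$\beta_i(z)\partial\gamma^j(w)\sim\frac{\delta_i^j}{(z-w)^2},\qquad b_i(z)c^j(w)\sim\frac{\delta_i^j}{z-w}.$$
The $c^i$ have weight $0$ and the other generators have weight $1$. As a vector space,
$$W=\cS\otimes\cE,\qquad \cS=\C[\partial^j\beta_i,\partial^{j+1}\gamma^i]_{j\geq0},\qquad \cE={\textstyle\bigwedge}[\partial^jb_i,\partial^jc^i]_{j\geq0},$$
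and each $W[n]$ is finite dimensional.

We recall the construction of \cite{MSV}. In coordinates, $\Och(U)=\cO(U)\otimes W$. The zero modes of $\gamma^i$ and $\beta_i$ act on $\cO(U)$ as $\gamma^i$ and $\partial/\partial\gamma^i$, and the remaining modes of $\gamma,\beta,b,c$ act on $W$. The field of $f\in\cO(U)$ is $f(\gamma(z))$, expanded by Taylor's formula about the zero mode. For new coordinates $\tilde\gamma=\sigma(\gamma)$, with $\rho=(\sigma')^{-1}$ the inverse Jacobian matrix, the new generators are
\begin{equation}\label{eq:change}
\tilde c^i=\frac{\partial\sigma^i}{\partial\gamma^j}c^j,\qquad \tilde b_i=\rho^j_ib_j,\qquad
\tilde\beta_i={:}\rho^j_i\beta_j{:}+{:}\Big(\frac{\partial\rho^j_i}{\partial\gamma^k}c^k\Big)b_j{:}\,.
\end{equation}
In weight zero one recovers the holomorphic forms, with $c^i=d\gamma^i$.

\subsection{Two filtrations}
For a monomial $w\in W$, let $n_\beta(w)$ and $n_\gamma(w)$ be the numbers of its factors $\partial^j\beta_i$ and $\partial^{j+1}\gamma^i$. Put
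$$F^k=\operatorname{span}\{f\otimes w: n_\gamma(w)-n_\beta(w)\geq k\},\qquad
R_s=\operatorname{span}\{f\otimes w: n_\beta(w)\leq s\}.$$
Both filtrations are finite in each weight. The first is that of \cite{S} and enters the statement of Theorem \ref{thm:main}. The second will be used for counting.

Let $Z$ be the set of formal arcs $(\gamma(t),\beta(t))$ in $T^*\C^2$ with $\gamma(0)=0$, where $\beta(t)$ is a row vector. Taking derivatives at $t=0$ identifies $\cS$ with the polynomial functions on $Z$. The group $\mathrm{Aut}$ of formal automorphisms of $(\C^2,0)$ acts on $Z$ by
\begin{equation}\label{eq:arcs}
\sigma\cdot(\gamma(t),\beta(t))=\big(\sigma(\gamma(t)),\ \beta(t)\,\sigma'(\gamma(t))^{-1}\big).
\end{equation}

\begin{lemma}\label{lem:filt}
Both filtrations are compatible with all $m$-th products and independent of the coordinates. Moreover:
\begin{enumerate}[\rm(1)]
\item $\gr_F\Och$ is the sheaf of sections of the bundle of vertex algebras with fibre $W$ associated with the $SL_2$-frame bundle of $X$.
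\item $\gr_R\Och$ is the sheaf of sections of a vector bundle, and coordinates centered at $x$ identify its fibre at $x$ with $W$. A change of centered coordinates acts through a representation of $\mathrm{Aut}$ on $W$, algebraic on each $W[n]$, which satisfies
\begin{equation}\label{eq:semilinear}
\sigma\cdot(Pw)=(P\circ\sigma^{-1})\,(\sigma\cdot w),\qquad P\in\cS,\ w\in W.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero mode of $\gamma$ raises $n_\gamma-n_\beta$ by one, a nonzero mode of $\beta$ lowers it by one, and all other modes of the generators preserve it. Only the modes of $\beta$ can raise $n_\beta$, and by at most one. The field of $f\otimes w$ is a normally ordered product of $f(\gamma(z))$ and the fields of the factors of $w$. Hence $(F^k)_{(m)}F^l\subset F^{k+l}$ and $(R_s)_{(m)}R_t\subset R_{s+t}$; in particular $\partial$ preserves both filtrations. By (\ref{eq:change}) and the chain rule,
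$$\tilde\beta_i\in F^{-1}\cap R_1,\qquad \partial\tilde\gamma^i\in F^1\cap R_0,\qquad \tilde b_i,\tilde c^i\in F^0\cap R_0.$$
So the filtrations defined by $\tilde\gamma$ are contained in those defined by $\gamma$, and by symmetry they are equal.

(1) In $\gr_F$ the zero mode of $\beta$ disappears, and $f(\gamma(z))$ becomes multiplication by $f$. The products are therefore the $\cO(U)$-bilinear extensions of those of $W$. The last term of (\ref{eq:change}) lies in $F^0$ and drops out, so all generators transform as vectors or covectors.

(2) In $\gr_R$ the annihilation modes of $\beta$ and $\gamma$, including the zero mode of $\beta$, disappear. So $\cO(U)\otimes\cS$ is a central subalgebra, and its $(-1)$-st product is ordinary multiplication. This gives the vector bundle structure. Let $\tilde\gamma=\sigma(\gamma)$, with both systems centered at $x$. Define $\sigma^*:W\to W$ by rewriting a monomial in the new generators in terms of the old ones and evaluating the coefficients at $x$. By (\ref{eq:change}), its matrix on $W[n]$ is polynomial in $\det\sigma'(0)^{-1}$ and finitely many Taylor coefficients of $\sigma$. The required representation is $\sigma\mapsto(\sigma^*)^{-1}$.

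Centrality gives $\sigma^*(Pw)=\sigma^*(P)\sigma^*(w)$. In $\gr_R$ we have $\tilde\gamma=\sigma(\gamma)$ and $\tilde\beta=\beta\,\sigma'(\gamma)^{-1}$. Applying $e^{t\partial}$ to these two equations and evaluating at $x$ yields (\ref{eq:arcs}). Thus $\sigma^*P=P\circ\sigma$, which proves (\ref{eq:semilinear}).
\end{proof}

\subsection{The $\mathcal N=4$ sections}
The $SL_2$-invariant elements
\begin{gather*}
Q=\beta_ic^i,\qquad G=b_i\partial\gamma^i,\qquad J=-{:}b_ic^i{:}\,,\qquad L={:}\beta_i\partial\gamma^i{:}-{:}b_i\partial c^i{:}\,,\\
D=b_1b_2,\qquad E=c^1c^2,\qquad B=Q_{(0)}D,\qquad C=G_{(0)}E
\end{gather*}
generate the standard free field realization $\cV\subset W$ of the $\mathcal N=4$ algebra with $c=6$ (see for example \cite[\S3.2]{CH}). The operators $L_0$ and $J_0$ measure the weight and the fermionic number.

The same formulas in every chart define global sections of $\Och$. For $Q,G,J,L$ this is proved in \cite[\S4]{MSV}, since our changes of chart have Jacobian determinant $1$. For $D$ and $E$ it is immediate from (\ref{eq:change}), and it follows for $B$ and $C$. A symplectic automorphism carries charts to charts, so it preserves $F$ and fixes the eight sections.

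\section{Unitary representations}\label{sec:unitary}
We consider only $\cV$-modules with weights in $\mathbb Z_{\geq0}$ and finite dimensional weight spaces. Such a module is \emph{unitary} if it has a positive definite Hermitian form for which
$$Q_m^*=G_{-m},\quad B_m^*=C_{-m},\quad D_m^*=-E_{-m},\quad J_m^*=J_{-m},\quad L_m^*=L_{-m}-mJ_{-m}.$$
The usual Fock space form, with $\beta_{i,m}^*=(\partial\gamma^i)_{-m}$ and $b_{i,m}^*=c^i_{-m}$, makes $W$ unitary. Taking orthogonal complements shows that a unitary module is a direct sum of irreducible ones, and that its subquotients are unitary.

A vector is \emph{primitive} if it is killed by the positive modes of the eight generators and by $Q_0,C_0,E_0$. The character of a module is $\ch M=(-y)^{-1}\trace_M(-y)^{J_0}q^{L_0}$. The next theorem is due to Eguchi and Taormina \cite{ET1,ET2}. Complete proofs, in the Neveu--Schwarz grading by $L_0+\frac12J_0$, are in \cite{KMP}.

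\begin{thm}\label{thm:ET}
The primitive vectors of an irreducible unitary $\cV$-module form a line. Its weight $n$ and fermionic number $l$ determine the module, which we denote by $M_{n,l}$. The possibilities are the massless modules $M_{0,1}$, $M_{0,2}$ and the massive modules $M_{n,2}$, $n\geq1$. Their characters satisfy
\begin{equation}\label{eq:char}
\ch M_{0,2}+2\ch M_{0,1}=q^{-\frac18}\frac{\theta(z)^2}{\eta^3},\qquad
\ch M_{n,2}=q^{n-\frac18}\frac{\theta(z)^2}{\eta^3}\quad(n\geq1).
\end{equation}
\end{thm}
Setting $y=-1$, we obtain, with $\Pi$ as in (\ref{eq:Pi}),
\begin{equation}\label{eq:massive}
\dim_qM_{n,2}=q^n\Pi(q)\qquad(n\geq1).
\end{equation}

\subsection{The graded chiral Hodge cohomology}
Cohomology is taken one weight at a time. Let $H^i_k$ be the image of $H^i(X,F^k)$ in $H^i(X,\Och)$, and let $\cH^i=\bigoplus_kH^i_k/H^i_{k+1}$. Each of the eight sections is homogeneous for $n_\gamma-n_\beta$. Its modes shift $F$ by this degree, and so act on $\cH^i$. Let $\cA^i_{n,l}(X)\subset\cH^i$ be the space of primitive vectors of weight $n$ and fermionic number $l$.

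\begin{lemma}\label{lem:unitary}
$\cH^i$ is a unitary $\cV$-module. Consequently
\begin{equation}\label{eq:decomp}
\cH^i\cong\bigoplus_{n,l}M_{n,l}\otimes\cA^i_{n,l}(X),
\end{equation}
and a symplectic automorphism acts only on the second factors.
\end{lemma}
\begin{proof}
Since $SL_2$ commutes with $\cV$, we have $W=\bigoplus_mS^m\C^2\otimes W_m$. Here $W_m$ is the space of $SL_2$-highest vectors of highest weight $m$, a $\cV$-submodule of $W$. By Lemma \ref{lem:filt}(1),
$$H^i(X,\gr_F\Och)=\bigoplus_mH^i(X,S^mT)\otimes W_m,$$
which is a unitary module. The space $\bigoplus_kH^i(X,F^k)/\operatorname{im}H^i(X,F^{k+1})$ injects into it by the long exact sequences, and surjects onto $\cH^i$ by definition. Both maps commute with the modes of the eight sections. So $\cH^i$ is a subquotient of a unitary module. Theorem \ref{thm:ET} now gives (\ref{eq:decomp}), and the last assertion holds because symplectic automorphisms commute with $\cV$.
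\end{proof}

\section{Growth of the global sections}\label{sec:growth}
Let $\cG\subset\mathrm{Aut}$ be the subgroup preserving $d\gamma^1\wedge d\gamma^2$. It acts on the vector space $W$ by Lemma \ref{lem:filt}(2). Inequalities between series are meant coefficient by coefficient.

We use two facts about $X$. The first is $c_2(X)=24$. The second is Kobayashi's vanishing theorem \cite{Ko}, a consequence of the existence of a Ricci-flat K\"ahler metric:
\begin{equation}\label{eq:Kob}
H^0(X,S^mT)=0\qquad(m\geq1).
\end{equation}

\begin{lemma}\label{lem:invariants}
$\dim_qH^0(X,\Och)\leq\dim_qW^{\cG}$.
\end{lemma}
\begin{proof}
By left exactness of $H^0$, it is enough to bound the sections of $\gr_R\Och[n]$ by $\dim W[n]^{\cG}$.

The Lie algebra of $\cG$ is $\prod_{m\geq0}\fg_m$, where $\fg_m$ consists of the Hamiltonian vector fields of homogeneous polynomials of degree $m+2$. Each $\fg_m$ is irreducible under $SL_2$, and $[\fg_1,\fg_m]\neq0$, so $[\fg_1,\fg_m]=\fg_{m+1}$. Therefore a vector fixed by $SL_2$ and killed by $\fg_1$ is fixed by $\cG$.

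Grade $W[n]=\bigoplus_dW^d$ by the action of the homotheties in $\mathrm{Aut}$, so that factors $\gamma,c$ count $1$ and factors $\beta,b$ count $-1$. Then $\fg_m$ raises $d$ by $m$. Thus an element of $\cG$ of the form
\begin{equation}\label{eq:unip}
\sigma(\gamma)=\gamma+\xi(\gamma)+O(\gamma^3),\qquad \xi\in\fg_1,
\end{equation}
acts as $1+\xi$ plus terms which raise $d$ by at least $2$.

A global section $a\neq0$ of $\gr_R\Och[n]$ has a value $a(\gamma)=\sum_da^d(\gamma)\in W[n]$ in each centered chart $\gamma$, and $a(\sigma\circ\gamma)=\sigma\cdot a(\gamma)$. Let $d$ be the least degree for which $a^d$ is not identically zero. The changes (\ref{eq:unip}) do not affect $a^d$. So $a^d$ is a section of the bundle associated with the $SL_2$-module $W^d$, which is a sum of bundles $S^mT$. By (\ref{eq:Kob}), $a^d$ is a constant vector $v$ fixed by $SL_2$.

We claim that $\fg_1v=0$. Otherwise the $SL_2$-map $\fg_1\to W^{d+1}$, $\xi\mapsto\xi v$, is injective, and has an $SL_2$-equivariant left inverse $\pi$. The quadratic vector field $\Gamma(\gamma)=\pi(a^{d+1}(\gamma))$ transforms as a tensor under linear changes of chart, while under (\ref{eq:unip})
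$$\Gamma(\sigma\circ\gamma)=\pi\big(a^{d+1}(\gamma)+\xi v\big)=\Gamma(\gamma)+\xi.$$
These rules say that its coefficients $-\partial_j\partial_k\Gamma^i$ transform as Christoffel symbols. They depend holomorphically on the center of the chart, so they define a holomorphic connection on $T$. Its curvature has type $(2,0)$. Then $c_2(X)$ is represented by a form of type $(4,0)$, which vanishes on a surface. This contradicts $c_2(X)=24$.

Hence the lowest term of every section is a constant in $W^d\cap W^{\cG}$. Filtering the space of sections by the degree of the lowest term proves the lemma.
\end{proof}

\begin{lemma}\label{lem:slice}
$\dim_qW^{\cG}\leq(q^{-1}-1)\Pi(q)$.
\end{lemma}
\begin{proof}
Let $Z_0\subset Z$ consist of the arcs with $\gamma(t)=(t,0)$ and $\beta_2(t)=0$. We first show that a general arc lies in $\cG\cdot Z_0$. Suppose that $\ell(t)=\beta_i(t)\dot\gamma^i(t)$ does not vanish at $t=0$. The vector $\nu(t)=(-\beta_2,\beta_1)/\ell$ satisfies $\beta_i\nu^i=0$ and $\det(\dot\gamma,\nu)=1$. The map $(t,u)\mapsto\gamma(t)+u\nu(t)$ pulls the area form back to
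$$(1+\kappa u)\,dt\wedge du=dt\wedge dw,\qquad\text{where } \kappa=\det(\dot\nu,\nu),\quad w=u+\tfrac12\kappa u^2.$$
Written in the variables $(t,w)$, this map is an element $\sigma\in\cG$. We have $\sigma(t,0)=\gamma(t)$, and $\sigma'(t,0)$ has columns $\dot\gamma$ and $\nu$. By (\ref{eq:arcs}), $\sigma$ sends the arc $((t,0),(\ell(t),0))\in Z_0$ to the given one.

View the elements of $W=\cS\otimes\cE$ as polynomial maps $Z\to\cE$. By (\ref{eq:semilinear}), the zero set of an invariant is stable under $\cG$. So an invariant which vanishes on $Z_0$ vanishes wherever $\ell(0)\neq0$, and is therefore zero. Restriction to $Z_0$ thus gives an injection
\begin{equation}\label{eq:res}
W^{\cG}\hookrightarrow\C[\partial^j\beta_1]_{j\geq0}\otimes\cE.
\end{equation}
It keeps the $\partial^j\beta_1$, sends $\partial\gamma^1$ to $1$, and sends the other variables of $\cS$ to $0$.

To make (\ref{eq:res}) a graded map, we modify the weight. Subtract $1$ from the weights of $\gamma^1,c^1,\beta_2,b_2$ and their derivatives, and add $1$ to those of $\gamma^2,c^2,\beta_1,b_1$ and their derivatives. The weight of an invariant does not change, because it is fixed by the diagonal torus of $SL_2$. Now $\partial\gamma^1$ has weight $0$, so restriction preserves the new weight. The variables $\partial^jc^1$, $\partial^jb_2$, $\partial^jc^2$, $\partial^jb_1$, $\partial^j\beta_1$ of the target have new weights $j-1$, $j$, $j+1$, $j+2$, $j+2$. Hence
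\[
\dim_qW^{\cG}\leq\prod_{j\geq0}\frac{(1+q^{j-1})(1+q^j)(1+q^{j+1})(1+q^{j+2})}{1-q^{j+2}}=(q^{-1}-1)\Pi(q).\qedhere
\]
\end{proof}

The next lemma is a case of the chiral Poincar\'e duality of Malikov and Schechtman \cite{MS}. Their theorem is stated for algebraic varieties, so we add a proof that covers every K3 surface.

\begin{lemma}\label{lem:dual}
$\dim_qH^2(X,\Och)=\dim_qH^0(X,\Och)$.
\end{lemma}
\begin{proof}
Work in a fixed weight $n$. For local sections $a,a'$ of $\Och[n]$, let $\langle a,a'\rangle$ be the $2$-form component of the weight zero section $(e^{L_1}a)_na'$. This pairing is globally defined. It kills $F^k\times F^{1-k}$, because $F^1$ vanishes in weight zero. The induced pairing $\gr_F^k\times\gr_F^{-k}\to\Omega^2_X$ is $\cO_X$-bilinear, and is given by the same formula on the fibre $W$.

This induced pairing is nondegenerate. Indeed, let $\lambda$ be the coefficient of $c^1c^2$, regarded as a vector in the contragredient module $W'$ \cite[\S5.2]{FHL}. The part of $W[1]$ of fermionic number $2$ is spanned by $c^i\partial c^j$, $\beta_ic^1c^2$ and $\partial\gamma^ic^1c^2$, all of which are killed by $L_1$. So $L_{-1}\lambda=0$, and hence $a\mapsto a_{(-1)}\lambda$ is a map of modules $W\to W'$ \cite[\S3]{Li}. It is injective, since it is nonzero and the Fock module $W$ is irreducible. By the definition of $W'$, we have $(a_{(-1)}\lambda)(a')=\pm\lambda(\langle a,a'\rangle)$, which proves nondegeneracy.

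The two exact sequences
$$0\to F^{k+1}\to F^k\to\gr_F^k\to0,\qquad 0\to\gr_F^{-k}\to\Och/F^{1-k}\to\Och/F^{-k}\to0$$
are thus paired into $\Omega^2_X$. Serre duality for $\gr^k_F$ and the five lemma show, by descending induction on $k$, that the cup product identifies $H^i(X,F^k)$ with $H^{2-i}(X,\Och/F^{1-k})^*$. Both sheaves are zero for $k>n$, which starts the induction. Both are $\Och[n]$ for $k=-n$.
\end{proof}

\begin{thm}\label{thm:nomassive}
Neither $\cH^0$ nor $\cH^2$ contains a massive module.
\end{thm}
\begin{proof}
Suppose that one of them contains $M_{n,2}$ with $n\geq1$. By (\ref{eq:massive}) and the three lemmas above,
$$q^n\Pi(q)\leq(q^{-1}-1)\Pi(q).$$
For real $0<q<1$ the series $\Pi(q)$ converges and is positive, so $q^n\leq q^{-1}-1$. Letting $q\to1$ gives $1\leq0$.
\end{proof}

\section{Relation to Mathieu moonshine}
Let $g$ be a symplectic automorphism of $X$ of finite order $N$. Its equivariant elliptic genus is
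$$Ell_g=y^{-1}\sum_{i=0}^2(-1)^i\trace_{H^i(X,\Och)}g\,(-y)^{J_0}q^{L_0}.$$
Traces are additive, so $H^i(X,\Och)$ may be replaced here either by $\cH^i$ or by $H^i(X,\gr_F\Och)$. With the second choice, Lemma \ref{lem:filt}(1) shows that $Ell_1$ is the ordinary elliptic genus, which is $2\phi_{0,1}$ \cite{EOTY}. We compute $Ell_g$ in both ways.

\subsection{Fixed points}
Suppose that $g\neq1$. By Nikulin and Mukai \cite{N,M} (see the tables in \cite[\S2]{CH}), $N\leq8$, the class of $g$ in $M_{24}$ is the one listed below, and $g$ has exactly $e(g)$ fixed points on $X$. The eigenvalues at a fixed point are primitive $N$-th roots of unity $\zeta^{\pm1}$, and each primitive root occurs equally often among these $2e(g)$ eigenvalues. The table also gives the forms $f_g$ of (\ref{eq:MT}), which are denoted by $-F_g^{(2)}$ in \cite[Table 3]{CDH}.
$$\begin{array}{c|c|c|l}
N&\text{class}&e(g)&f_g\\ \hline
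2&2A&8&16\Lambda_2\\
3&3A&6&6\Lambda_3\\
4&4B&4&4(\Lambda_4-\Lambda_2)\\
5&5A&4&2\Lambda_5\\
6&6A&2&2(\Lambda_6-\Lambda_3-\Lambda_2)\\
7&7A,7B&3&\Lambda_7\\
8&8A&2&\Lambda_8-\Lambda_4
\end{array}
\qquad\quad
\Lambda_d=\frac{d(d-1)}{24}+d\sum_{\substack{m,k\geq1\\ d\nmid k}}kq^{mk}.$$
Since $\Lambda_1=0$, every row can be written with the functions of Euler and M\"obius as
\begin{equation}\label{eq:fg}
f_g=\frac{2e(g)}{\varphi(N)}\sum_{d\mid N}\mu(N/d)\Lambda_d.
\end{equation}

\begin{lemma}[Creutzig--H\"ohn]\label{lem:fixed}
$\displaystyle Ell_g=e(g)\ch M_{0,1}+\Sigma_g(q)\frac{\theta(z)^2}{\eta^3}$.
\end{lemma}
\begin{proof}
For $g=1$ this is (\ref{eq:EOT}). Let $g\neq1$. Write $\zeta=e^{2\pi iu}$, and normalize the Weierstrass function as
$$p(u)=\frac{\wp(u)}{4\pi^2}=\frac1{4\sin^2\pi u}-\frac1{12}-\sum_{m,k\geq1}k(\zeta^k+\zeta^{-k}-2)q^{mk}.$$
Then $\phi_{0,1}=12\,p(z)\theta(z)^2/\eta^6$ \cite[\S9]{EZ}. In the holomorphic Lefschetz formula for $\gr_F\Och$, a fixed point with eigenvalues $\zeta^{\pm1}$ contributes
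\begin{align*}
y^{-1}\prod_{\pm}\prod_{m\geq1}\frac{(1-yq^{m-1}\zeta^{\pm1})(1-y^{-1}q^m\zeta^{\mp1})}{(1-q^{m-1}\zeta^{\pm1})(1-q^m\zeta^{\mp1})}
&=\frac{\theta(z+u)\theta(z-u)}{\theta(u)\theta(-u)}\\
&=\big(p(z)-p(u)\big)\frac{\theta(z)^2}{\eta^6}.
\end{align*}
The last step is the classical product formula for $\wp(z)-\wp(u)$.

The expansion of $p$ and the identity $\sum_{a=1}^{d-1}\sin^{-2}(\pi a/d)=(d^2-1)/3$ give $\sum_{a=1}^{d-1}p(a/d)=2\Lambda_d$. As $p$ is even and the primitive roots occur equally often, the sum of $p(u)$ over the fixed points is $\frac{e(g)}{\varphi(N)}\sum_{a\in(\mathbb Z/N)^\times}p(a/N)$. By M\"obius inversion and (\ref{eq:fg}), this equals $f_g$. Thus
$$Ell_g=\frac{e(g)}{12}\phi_{0,1}-f_g\frac{\theta(z)^2}{\eta^6},$$
and the lemma follows from (\ref{eq:EOT}) and (\ref{eq:MT}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
In weight zero the filtration is trivial, so $\cH^i[0]=\bigoplus_lH^i(X,\Omega^l_X)$. The operators $Q_0,C_0,E_0$ raise $l$. On a K3 surface $H^0(X,\Omega_X^1)$, $H^2(X,\Omega_X^1)$ and $H^1(X,\Omega_X^2)$ vanish. It follows that $\cA^i_{0,l}(X)=H^i(X,\Omega^l_X)$ for $l=1,2$ and all $i$. The lines $H^0(X,\Omega^2_X)$ and $H^2(X,\Omega^2_X)$ are fixed pointwise by $g$. So Lemma \ref{lem:unitary} and Theorem \ref{thm:nomassive} give
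$$\cH^0\cong\cH^2\cong M_{0,2},\qquad
\cH^1\cong\big(M_{0,1}\otimes H^{1,1}(X)\big)\oplus\bigoplus_{n\geq1}M_{n,2}\otimes\cA^1_{n,2}(X),$$
with $g$ acting trivially on $\cH^0$ and $\cH^2$.

The topological Lefschetz formula gives $\trace_{H^{1,1}(X)}g=e(g)-4$, and this also holds for $g=1$. Using (\ref{eq:char}), we find
\begin{align*}
Ell_g&=-2\ch M_{0,2}+(e(g)-4)\ch M_{0,1}+\sum_{n\geq1}\ch M_{n,2}\,\trace_{\cA^1_{n,2}(X)}g\\
&=e(g)\ch M_{0,1}+\Big(\trace_{\cA_X(q)}g-2q^{-\frac18}\Big)\frac{\theta(z)^2}{\eta^3}.
\end{align*}
Comparison with Lemma \ref{lem:fixed} shows that $\trace_{\cA_X(q)}g=\Sigma_g(q)+2q^{-\frac18}$. The case $g=1$ is the statement about the graded dimension. \qed

\end{document}
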